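\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Whose Bias? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jain and Whitmeyer show that an innocent defendant can be safer with a biased decision-maker than with equally biased law enforcement. We give a short proof. Rather than track how the optimal investigation responds to bias, we hold the probability of wrongful conviction fixed and ask which bias makes a further conviction cheaper. One derivative of an explicit function settles the question. The argument covers every bounded cost at once, and the admissible amount of bias is uniform in the reward. The same comparison reduces their other theorem, on beneficial bias, to factoring a quadratic.
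\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D82, D83, K42

\newpage
\setlength{\epigraphwidth}{3.3in}
\epigraph{It is better that ten guilty persons escape, than that one innocent suffer.}{William Blackstone}

\section{Introduction}

Should an innocent suspect be more afraid of a prejudiced investigator or of a prejudiced judge? In the model of \citet{jw}, law enforcement pays for public evidence in the hope of persuading a decision-maker to convict, and one of the two starts out too sure of the defendant's guilt. Their two theorems answer two questions: 1.~Can law enforcement's bias help an innocent defendant? 2.~Can it hurt him more than the same bias in the decision-maker would? Both answers are yes. The second, their Theorem 3.8, is the main result and our principal target. We also reprove the first, their Theorem 3.4.

The original proof of the main result follows the optimal investigation as bias varies. It establishes five claims about the beliefs at which law enforcement gives up, four of them by the implicit function theorem. It then differentiates the conviction probabilities through these beliefs in both scenarios, takes a separate limit for each of three families of costs, and appeals to continuity of the solution.

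Our proof never differentiates the solution. Law enforcement behaves like a competitive firm that sells convictions at a fixed price, so it expands output until marginal cost reaches that price. If output is measured by the probability of convicting an innocent defendant, Bayes' rule gives the marginal cost curve explicitly. The more dangerous bias is the one with the lower curve. To rank the two curves near zero output, we need to sign only one derivative.

\subsection{Related Work}

The model and the two theorems are due to \citet{jw}, and we know of no other proof of either. Their paper also contains several of our ingredients: the first-order condition, the fixed ratio of rightful to wrongful convictions, and the inequality that decides the main theorem (their Expression A7). What we change is the route to that inequality and from it to the theorem.

The static problem is one of costly persuasion (\citealp{kg}; \citealp{gk}), and \citet{ms} connect it to sequential sampling. \citet{ac} translate posteriors between agents with different priors, and our maps $T_k$ are the two-state case of this translation. \citet{jiang}, who studies a privately informed sender, describes experiments by their conditional success probabilities and compares the marginal incentives of senders with different priors at a given experiment. More generally, ranking optimizers by ranking marginal returns is the standard method of monotone comparative statics; see \citet{milgrom} and \citet{es}. None of these results is needed as an input to our proofs.

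\section{The Model}

We work with the static problem analyzed by \citet{jw}. A defendant ($D$) is guilty with probability $\mu\in(0,1)$. A decision-maker ($DM$) convicts when his posterior is at least $a\in(\mu,1)$.\footnote{Jain and Whitmeyer also allow $a=1$. No innocent defendant is then ever convicted, so he is indifferent to bias.} Law enforcement ($L$) earns $v>0$ from a conviction and nothing from an acquittal. The priors of $L$ and the $DM$ may differ, and they are commonly known.

Given her prior $m$, $L$ chooses a public experiment, that is, a distribution $F$ of her own posterior with mean $m$. She pays $\int\phi\,dF-\phi(m)$. The function $\phi$ does not depend on $m$, is twice continuously differentiable with $\phi''>0$ on $(0,1)$, and takes its limiting values, possibly $+\infty$, at $0$ and $1$.\footnote{In the sampling problem of Jain and Whitmeyer, $\phi''(x)=\sigma^2c(x)/(2x^2(1-x)^2)$, where the flow cost $c$ is positive and $\sigma$ is the noise level. Their normalizations of $\phi$ differ from ours by affine terms, which do not affect $L$'s choice.} The leading examples are the log-likelihood and Tsallis costs,
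\[\phi_{LL}(x)=(2x-1)\log\frac{x}{1-x}\text{ ,}\qquad \phi_T(x)=\frac{\kappa}{q-1}\left(x^q+(1-x)^q\right)\quad(\kappa,q>0,\ q\neq1)\text{ ,}\]
the entropy cost $x\log x+(1-x)\log(1-x)$, and the variance cost $\kappa x^2$.

For $k>0$, let
\[T_kx:=\frac{kx}{1-x+kx}\]
be the belief obtained from $x$ by multiplying its odds by $k$. Evidence with likelihood ratio $k$ moves a belief $x$ to $T_kx$, and $T_jT_k=T_{jk}$. Define $R>1$ by $T_R\mu=a$. This is the likelihood ratio that an unbiased $DM$ demands.

A biased party has prior $\mu_B=T_k\mu$, where $k>1$; the other party has prior $\mu$. We write $\lambda_0$, $\lambda_L$ and $\lambda_{DM}$ for the probability that an innocent $D$ is convicted when nobody is biased, when $L$ is, and when the $DM$ is. An innocent $D$ prefers this probability to be low.

\section{Bias at the Margin}

\subsection{The Marginal Cost of a Conviction}

The Bregman divergence of $\phi$ is $\Delta(x,y):=\phi(x)-\phi(y)-(x-y)\phi'(y)$. It is continuously differentiable on $(0,1)^2$, and for $x>y$,
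\begin{equation}\label{partials}
\Delta_x=\phi'(x)-\phi'(y)>0\text{ ,}\qquad \Delta_y=-(x-y)\phi''(y)<0\text{ .}
\end{equation}

Suppose that $L$ has prior $m$ and that conviction requires a likelihood ratio of at least $r>1$. An experiment that meets this requirement exactly and convicts the innocent with probability $\ell$ convicts the guilty with probability $r\ell$. An acquittal then has likelihood ratio $(1-r\ell)/(1-\ell)$. For $\ell\in[0,1/r)$, define $M$ to be the divergence between $L$'s two posteriors:
\[M(\ell;m,r):=\Delta\left(T_r\,m,\ T_{(1-r\ell)/(1-\ell)}\,m\right)\text{ .}\]
Raising $\ell$ or $r$ pushes these posteriors apart, so by (\ref{partials}), $M$ is strictly increasing in both. It is $L$'s marginal cost of a conviction.

\begin{lemma}\label{mc}
$L$ has a unique optimal experiment. Let $\lambda$ be the probability with which it convicts an innocent $D$. Then $\lambda>0$ if and only if $v>M(0;m,r)$; and for every $\ell\in(0,1/r)$, $\lambda-\ell$ has the same sign as $v-M(\ell;m,r)$.
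\end{lemma}

\subsection{When the Bias is Law Enforcement's}

A biased $L$ has prior $T_k\mu$ and must still produce the likelihood ratio $R$. Her marginal cost is
\[M_L(k,\ell):=M(\ell;T_k\mu,R)\text{ .}\]
At a given $\ell$, bias just multiplies the odds of both of her posteriors by $k$. Under the variance cost, therefore, all that matters is whether this widens or narrows the gap between them.

\begin{theorem}\label{helps}
Let $\phi(x)=\kappa x^2$, $d:=\sqrt{v/\kappa}$ and $b:=a-d$, and assume that $b>0$.\footnote{This is implied by Condition 3.2 of Jain and Whitmeyer.}
\begin{enumerate}[label=\roman*.]
\item If $\mu>b$, then for every $k>1$, $\lambda_L-\lambda_0$ has the same sign as $kab-(1-a)(1-b)$. In particular, if $2a-d<1$, every sufficiently small bias in $L$ strictly benefits an innocent $D$. If $2a-d\geq1$, every bias in $L$ strictly harms him.
\item If $\mu\leq b$, then $\lambda_0=0$, so he weakly prefers an unbiased $L$.
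\end{enumerate}
\end{theorem}

This is Theorem 3.4 of \citet{jw}, together with the exact range of beneficial bias, $1<k<(1-a)(1-b)/(ab)$.

\subsection{When the Bias is the Decision-Maker's}

A biased $DM$ demands only the likelihood ratio $R/k$. Provided $k<R$, so that some evidence is still needed, $L$'s marginal cost is
\[M_{DM}(k,\ell):=M(\ell;\mu,R/k)\text{ .}\]
It is strictly decreasing in $k$ and strictly increasing in $\ell$.

\subsection{Which Bias is Worse?}

Write $a=1-\epsilon$. By Lemma \ref{mc}, when nobody is biased, the reward above which $L$ begins to investigate is
\[v_\epsilon:=M(0;\mu,R)=\Delta(a,\mu)\text{ .}\]

\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}[label=\roman*.]
\item $\phi=\phi_{LL}$ and $\mu<1/2$; or
\item $\phi$ is bounded on $[0,1]$.
\end{enumerate}
For every sufficiently small $\epsilon>0$, there are $\bar v>v_\epsilon$ and $\bar\mu>\mu$ such that $\lambda_L>\lambda_{DM}$ for all $v\in[v_\epsilon,\bar v)$ and all $\mu_B\in(\mu,\bar\mu)$. That is, an innocent $D$ strictly prefers the bias to be the $DM$'s.
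\end{theorem}

This contains Theorem 3.8 of \citet{jw}. Their first case is our first case. Their other two, the Tsallis costs (including entropy) and the costs with bounded slope, are all bounded. Moreover, one $\bar\mu$ serves for the whole interval of rewards.

To see why the theorem holds, consider the first sliver of evidence that $L$ buys. Her marginal cost is then the divergence between her target belief and her starting belief. Her own bias raises both beliefs, whereas the $DM$'s bias lowers the target. Near certainty, however, a change in odds hardly moves the target at all. The head start that $L$ gets from her own bias then dominates.

\begin{remark}\label{sharp}
The restriction on $\mu$ in the first case is sharp. If $\phi=\phi_{LL}$ and $\mu\geq1/2$, then for every $a\in(\mu,1)$ the conclusion holds with $\lambda_L<\lambda_{DM}$ instead.
\end{remark}

\section{Discussion}

The two biases present $L$ with different targets and give her different views of the same evidence, which makes her optimal beliefs awkward to compare. The probability of wrongful conviction means the same thing in both scenarios. Once it is held fixed, the reward drops out of the comparison and the remaining quantities are explicit.

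Like the original, Theorem \ref{main} is local: it concerns small biases and rewards near the level at which investigation begins. Lemma \ref{mc} has no such restriction. That is why it gives a global answer in Theorem \ref{helps}, where the relevant curves can be compared by algebra.

\begin{thebibliography}{9}

\bibitem[Alonso and C\^amara(2016)]{ac}
Ricardo Alonso and Odilon C\^amara.
\newblock Bayesian persuasion with heterogeneous priors.
\newblock \emph{Journal of Economic Theory}, 165:672--706, 2016.

\bibitem[Edlin and Shannon(1998)]{es}
Aaron~S. Edlin and Chris Shannon.
\newblock Strict monotonicity in comparative statics.
\newblock \emph{Journal of Economic Theory}, 81(1):201--219, 1998.

\bibitem[Gentzkow and Kamenica(2014)]{gk}
Matthew Gentzkow and Emir Kamenica.
\newblock Costly persuasion.
\newblock \emph{American Economic Review}, 104(5):457--462, 2014.

\bibitem[Jain and Whitmeyer(2021)]{jw}
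Vasudha Jain and Mark Whitmeyer.
\newblock Whose bias?
\newblock \emph{arXiv preprint arXiv:2111.10335}, 2021.

\bibitem[Jiang(2024)]{jiang}
Shaofei Jiang.
\newblock Costly persuasion by a partially informed sender.
\newblock \emph{arXiv preprint arXiv:2401.14087}, 2024.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
Emir Kamenica and Matthew Gentzkow.
\newblock Bayesian persuasion.
\newblock \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Milgrom and Shannon(1994)]{milgrom}
Paul Milgrom and Chris Shannon.
\newblock Monotone comparative statics.
\newblock \emph{Econometrica}, 62(1):157--180, 1994.

\bibitem[Morris and Strack(2017)]{ms}
Stephen Morris and Philipp Strack.
\newblock The Wald problem and the equivalence of sequential sampling and static information costs.
\newblock \emph{Mimeo}, 2017.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Lemma \ref{mc} Proof}

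\begin{proof}
Conviction occurs when $L$'s posterior is at least $x:=T_rm>m$. Take any experiment of finite cost, and let $p\in[0,m/x]$ be its mass on $[x,1]$. Pool the posteriors in $[0,x)$, pool those in $[x,1]$, and move the two atoms toward each other, preserving the mean, until the upper one reaches $x$. This leaves $p$ unchanged and, by strict convexity, strictly lowers the cost unless it changes nothing. So $L$ puts mass $p$ on $x$ and mass $1-p$ on $y=(m-px)/(1-p)$, and chooses $p$ to maximize
\[vp-p\phi(x)-(1-p)\phi(y)\text{ .}\]
Since $(1-p)\,dy/dp=y-x$, the derivative of this objective on $[0,m/x)$ is $v-\Delta(x,y)$.

The experiment convicts an innocent $D$ with probability $\ell=p(1-x)/(1-m)$. This is a fixed positive multiple of $p$ and ranges over $[0,1/r]$. By Bayes' rule, $\Delta(x,y)=M(\ell;m,r)$, which is strictly increasing in $\ell$. Hence the objective is strictly concave, with a unique maximizer, and the sign of $v-M(\ell;m,r)$ tells us on which side of $\ell$ that maximizer lies.
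\end{proof}

\subsection{Theorem \ref{helps} Proof}

\begin{proof}
Here $\Delta(x,y)=\kappa(x-y)^2$ and $v=\kappa(a-b)^2$. If $\mu\leq b$, then $v\leq\Delta(a,\mu)$, so $\lambda_0=0$ by Lemma \ref{mc}.

If $\mu>b$, there is an $\ell\in(0,1/R)$ at which an unbiased $L$'s posteriors are $a$ and $b$. Her marginal cost there is $v$, so $\ell=\lambda_0$. At the same $\ell$, a biased $L$'s posteriors are $T_ka$ and $T_kb$. By Lemma \ref{mc}, $\lambda_L-\lambda_0$ has the same sign as
\[(a-b)-(T_ka-T_kb)=(a-b)\,\frac{(k-1)\left(kab-(1-a)(1-b)\right)}{(1-a+ka)(1-b+kb)}\text{ .}\]
Finally, $(1-a)(1-b)>ab$ if and only if $2a-d=a+b<1$.
\end{proof}

\subsection{Theorem \ref{main} Proof}

\begin{proof}
Let $H:=M_{DM}-M_L$. Its formula defines a continuously differentiable function in a neighborhood of $(k,\ell)=(1,0)$, with
\[H(1,\ell)=0\qquad\text{and}\qquad H(k,0)=\Delta(T_{1/k}a,\mu)-\Delta(T_ka,T_k\mu)\text{ .}\]
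The $k$-derivative of $T_kx$ at $k=1$ is $x(1-x)$, so (\ref{partials}) gives
\begin{equation}\label{key}
H_k(1,0)=\mu(1-\mu)(a-\mu)\phi''(\mu)-2a(1-a)\left(\phi'(a)-\phi'(\mu)\right)\text{ .}
\end{equation}

This is positive for $a$ near $1$. Indeed, if $\phi$ is bounded, convexity gives $(1-a)\phi'(a)\leq\phi(1)-\phi(a)\to0$, so (\ref{key}) tends to $\mu(1-\mu)^2\phi''(\mu)>0$. If $\phi=\phi_{LL}$, then
\begin{equation}\label{LL}
\phi'(x)=2\log\frac{x}{1-x}+\frac{1}{1-x}-\frac1x\qquad\text{and}\qquad\phi''(x)=\frac{1}{x^2(1-x)^2}\text{ ,}
\end{equation}
so (\ref{key}) tends to $1/\mu-2$, which is positive for $\mu<1/2$.

Fix such an $a$. Choose $\bar k\in(1,R)$ and $\bar\ell\in(0,1/R)$ so that $H_k>0$ on $[1,\bar k]\times[0,\bar\ell]$. Because $H(1,\ell)=0$, we have $H>0$ on this rectangle whenever $k>1$. Because $M_{DM}(1,\bar\ell)>M_{DM}(1,0)=v_\epsilon$, we may take $\bar k$ close enough to $1$ that $\bar v:=M_{DM}(\bar k,\bar\ell)>v_\epsilon$. Set $\bar\mu:=T_{\bar k}\mu$.

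For $k\in(1,\bar k)$ and $v\in[v_\epsilon,\bar v)$, we have $M_{DM}(k,0)<v<M_{DM}(k,\bar\ell)$, since $M_{DM}$ is strictly decreasing in $k$. By Lemma \ref{mc}, $0<\lambda_{DM}<\bar\ell$ and
\[v=M_{DM}(k,\lambda_{DM})>M_L(k,\lambda_{DM})\text{ .}\]
Applying the lemma to the biased $L$ yields $\lambda_L>\lambda_{DM}$.
\end{proof}

\subsection{Remark \ref{sharp} Proof}

\begin{proof}
Dropping the increasing logarithmic term in (\ref{LL}) shows that
\[\phi'(a)-\phi'(\mu)>(a-\mu)\left(\frac{1}{(1-a)(1-\mu)}+\frac{1}{a\mu}\right)\text{ .}\]
Substituting into (\ref{key}), for $a>\mu\geq1/2$,
\[H_k(1,0)<-\frac{(a-\mu)(2a-1)(2\mu-1)}{\mu(1-\mu)}\leq0\text{ .}\]
The last two paragraphs of the preceding proof now apply with $H_k<0$ and $H<0$. They give $v<M_L(k,\lambda_{DM})$, and hence $\lambda_L<\lambda_{DM}$.
\end{proof}

\end{document}
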